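\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\e}{e}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gen}{Gen}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\PHom}{PHom}
\DeclareMathOperator{\pres}{pres}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\rep}{rep}
\newcommand{\C}{\mathtt{C}_{e^\perp}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}_e}
\newcommand{\II}{\mathcal{I}_e}
\newcommand{\W}{\mathcal{W}_e}
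\newcommand{\comp}{\lfloor e\rfloor}
\newcommand{\rt}{\mathsf{r}_e}
\newcommand{\lt}{\mathsf{l}_e}

\begin{document}

\title{Orthogonal Projections by Pushouts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $e$ be a rigid presentation over a finite-dimensional algebra. Fei proved that the projection onto $\rep(e^\perp)$ matches the presentations compatible with $e$ with the presentations in $\rep(e^\perp)$, and that it respects rigidity, general presentations, generic $\E$-invariants and canonical decompositions. We give a short and elementary proof. One pushout constructs the projection, and a second shows that it is full on compatible presentations. The bijections then follow from the Krull--Schmidt theorem and one tangent space computation.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection{Perpendicular categories}
Categories perpendicular to a rigid module go back to Geigle and Lenzing \cite{GL} and, for quivers, to Schofield \cite{Sch}. Over an arbitrary finite-dimensional algebra $A$, one replaces the rigid module by a rigid presentation $e$ in the sense of Derksen and Fei \cite{DF}, or equivalently by a $\tau$-rigid pair \cite{AIR}. The perpendicular category is then
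\[ \rep(e^\perp)=\{N\in\rep(A)\mid \Hom(\coker e,N)=0=\E(e,N)\}. \]
It is a module category by Jasso \cite{Jas}, and it is reflective by Angeleri H\"ugel, Marks and Vit\'oria \cite[Proposition 3.3]{AMV}. Buan and Marsh \cite{BM1,BM2} described its rigid presentations in terms of $A$. Fei \cite{Fei} extended their description to all presentations and related it to the geometry of presentation spaces.

We reprove Fei's three main theorems for a general algebra, \cite[Theorems 0.1, 0.3 and 0.4]{Fei}, treating decomposable $e$ from the start. The separate results of that paper on quivers with potentials are not considered here.

\subsection{The projection and the two bijections}
Let $e=e_1\oplus\cdots\oplus e_r$ be basic and rigid, with cokernel $E$. Given a module $M$, let $\overline M$ be the cokernel of the right $\E$-truncation of its minimal presentation (Subsection \ref{ss:trunc}). Let $L_e(M)$ be the quotient of $\overline M$ by the trace of $E$.

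\begin{theorem}[Theorem \ref{T:adjoint}]
The assignment $M\mapsto L_e(M)$ is a left adjoint of the inclusion of $\rep(e^\perp)$ in $\rep(A)$.
\end{theorem}

Call $d$ \emph{compatible} if $\E(d,e)=0=\E(e,d)$. We write $\pres(\comp)$ for the homotopy classes of compatible presentations having no nonzero summand in $\add(e)$, and $\pres(e^\perp)$ for the homotopy classes of projective presentations in $\rep(e^\perp)$. The columns of the matrix $\C$ are the dimension vectors of the simple objects of $\rep(e^\perp)$. Fei's normalized projection $\LL$, the lift $\II$, and $e$-regularity are recalled in Definition \ref{D:maps}.

\begin{theorem}[Theorem \ref{T:normalized}]
The map $\LL$ restricts to a bijection $\pres(\comp)\to\pres(e^\perp)$ with inverse $\II$, under which rigid presentations correspond to rigid presentations.

Whenever $\e(\delta,e)=0$, the image under $\LL$ of a general presentation of weight $\delta$ is general. Its weight is $\delta\C$ if $\delta$ is $e$-regular.
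\end{theorem}

Let $\W$ consist of those weights whose general presentation belongs to $\pres(\comp)$, and put $p_e(\delta)=\delta\C$. Let $n$ be the number of simple $A$-modules.

\begin{theorem}[Theorem \ref{T:weights}]
The map $p_e:\W\to\mathbb Z^{n-r}$ is bijective, and
\[ \e_A(\delta,\eta)=\e_{e^\perp}(p_e(\delta),p_e(\eta))\qquad(\delta,\eta\in\W). \]
Canonical decompositions, and in particular indecomposable weights, correspond under $p_e$ in both directions.
\end{theorem}

\subsection{The method and earlier proofs}
The main step is that $L_e$, applied termwise, is \emph{full} on compatible presentations (Proposition \ref{P:compare}). We deduce this from a pushout of a presentation $P_-\to P_+$ along $P_-\to L_e(P_-)$. A nonzero quotient of a local ring is local, so fullness gives at once the preservation of indecomposables and the injectivity of the correspondence.

The proof in \cite{Fei} works with cokernels, and so has to follow the negative summands separately. It uses two lemmas of Buan and Marsh, the characterization of maximal rigid presentations, and the dual projection together with the Nakayama functor. For weights it also uses the unimodularity of clusters and the Derksen--Fei criterion for canonical decompositions. Our proofs of bijectivity need none of these.

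A full and dense functor of this kind can also be assembled from silting reduction, so we do not claim its existence as new. That route first passes to the Verdier quotient by $e$ \cite[Theorem 3.1]{IY}. It then identifies the two-term part of the quotient with two-term perfect modules over a non-positive dg algebra (\cite[Section 3]{Gar}, \cite[Example 5.14]{Bor}). Finally it descends to the zeroth cohomology of that algebra (\cite[Proposition A.5]{BY}, \cite[Theorem 1.1]{Yan}). The pushout replaces all three steps and applies directly to $L_e$.

Several ingredients are borrowed. The construction of $L_e$ is that of \cite{Fei}, and descends from the universal extensions of \cite{Bon,GL,Sch}. The comparison of $\E$-spaces, the lift by left truncation, and the use of a tangent map are also taken from \cite[Section 5]{Fei}, in shortened form. For fullness at the level of modules, in the case of Ext-projectives, see \cite[Lemma 5.7]{BHM}. Our contribution is the pushout proof of fullness for presentations, and the resulting derivation of the two bijections.

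\subsection{Organization}
Section \ref{S:prelim} collects standard facts about presentations. Section \ref{S:proj} constructs $L_e$, and Section \ref{S:compare} compares presentations with their projections. Section \ref{S:bij} derives the bijections.

\subsection{Notation}
The ground field is algebraically closed, of any characteristic. The algebra $A$ is basic, with indecomposable projectives $P_1,\dots,P_n$, and modules are finite-dimensional. We write $\Gen(E)$ for the quotients of finite direct sums of copies of $E$. Morphisms and isomorphisms in the homotopy category are denoted by $\Hom_\K$ and $\simeq$. We usually abbreviate $L_e$ to $L$.

\section{Preliminaries}\label{S:prelim}

\subsection{Presentations and $\E$-spaces}
A \emph{presentation} is a map $d:P_-\to P_+$ of projective modules, placed in degrees $-1$ and $0$. Up to homotopy, presentations form a Krull--Schmidt category. Its indecomposables are the minimal presentations $d_M$ of indecomposable modules $M$ and the \emph{negative} presentations $P_i[1]$. Thus a presentation with cokernel $M$ has the form $d_M\oplus P[1]$, and we call $P[1]$ its \emph{negative part}.

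For a module $N$, the map $\Hom(P_+,N)\to\Hom(P_-,N)$ has kernel $\Hom(M,N)$, and its cokernel is denoted by $\E(d,N)$. By the snake lemma, an exact sequence $0\to N'\to N\to N''\to0$ yields an exact sequence
\begin{equation}\label{eq:snake}
\Hom(M,N)\to\Hom(M,N'')\to\E(d,N')\to\E(d,N)\to\E(d,N'')\to0.
\end{equation}
In particular $\E(d,-)$ is right exact. For two presentations one sets
\[ \E(d,d')=\E(d,\coker d')=\Hom_\K(d,d'[1]), \]
and $d$ is \emph{rigid} if $\E(d,d)=0$. Right exactness gives
\begin{equation}\label{eq:gen}
\E(d,e)=0\quad\Longrightarrow\quad \E(d,T)=0\ \text{ for all }T\in\Gen(E).
\end{equation}

\subsection{Truncations}\label{ss:trunc}
The right and left \emph{$\E$-truncations} of $d$ are the presentations defined by triangles
\begin{equation}\label{eq:trunc}
e'[-1]\to d\to\rt(d)\to e',\qquad e''\to\lt(d)\to d\to e''[1].
\end{equation}
Here $e',e''\in\add(e)$, every map $e[-1]\to d$ factors through $e'[-1]\to d$, and every map $d\to e[1]$ factors through $d\to e''[1]$. Such triangles are obtained from bases of $\E(e,d)$ and $\E(d,e)$, and any choice will do. Since $e$ is rigid, the long exact sequences give
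\[ \E(e,\rt(d))=0=\E(\lt(d),e). \]
They also show that $\lt(d)$ is compatible if $\E(e,d)=0$, and that $\rt(d)$ is compatible if $\E(d,e)=0$.

\subsection{General presentations}\label{ss:general}
The \emph{weight} of $d$ is $[P_+]-[P_-]\in\mathbb Z^n$. The space $\PHom(\delta)$ is $\Hom(P_-,P_+)$ for the pair of weight $\delta$ having no common summand. Call a subset of an irreducible variety \emph{large} if it contains a nonempty open set. By Chevalley's theorem,
\begin{equation}\label{eq:large}
\text{if $\Phi$ is a dominant morphism, then $S$ is large if and only if $\Phi^{-1}(S)$ is large.}
\end{equation}

All properties of presentations are understood to be homotopy invariant. A property holds for a \emph{general} presentation of weight $\delta$ if it holds on a large subset of $\PHom(\delta)$, and similarly for tuples. A map $F$ \emph{sends general presentations of weight $\delta$ to general presentations of weight $\delta'$} if the properties of a general presentation of weight $\delta'$ are exactly those that $F(d)$ has for general $d$ of weight $\delta$.

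\begin{lemma}\label{L:general}\
\begin{enumerate}
\item In these definitions, $\PHom(\delta)$ may be replaced by any space $\Hom(P_-,P_+)$ of weight $\delta$.
\item Suppose that a general presentation of weight $\delta$ is a direct sum of presentations of weights $\delta_1,\dots,\delta_s$. Then it has a given property if and only if $d_1\oplus\cdots\oplus d_s$ does for general $(d_i)\in\prod_i\PHom(\delta_i)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $R$ be a maximal common summand of $P_-$ and $P_+$. On the open set where the block $R\to R$ is invertible, the Schur complement is a surjective morphism to $\PHom(\delta)$ that preserves homotopy types. Apply \eqref{eq:large}.

(2) Elements of $\PHom(\delta)=\Hom(P_-,P_+)$ have no contractible summands. A general one is therefore isomorphic, as a complex, to some $\bigoplus d_i$ with $d_i\in\PHom(\delta_i)$. So the map $(g_-,g_+,(d_i))\mapsto g_+(\bigoplus d_i)g_-^{-1}$, with $g_\pm\in\Aut(P_\pm)$, is dominant. Apply \eqref{eq:large} again.
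\end{proof}

The dimensions of $\Hom_\K(d,d')$ and $\E(d,d')$ are upper semicontinuous, because these spaces are cohomology groups of the Hom complex. We write $\e(\delta,\eta)$ and $\e(\delta,e)$ for the general values of $\dim\E$.

The presentations with a prescribed direct summand form the image of a morphism as in the proof of (2), hence a constructible set. So any fixed indecomposable has a constant multiplicity in a general presentation of weight $\delta$. Similarly, the weights $\delta_i$ of the indecomposable summands of a general presentation are constant \cite[Section 4]{DF}. One calls $\delta=\delta_1\oplus\cdots\oplus\delta_s$ the \emph{canonical decomposition}, and $\delta$ is \emph{indecomposable} if $s=1$.

\section{The projection functor}\label{S:proj}

Call a homomorphism $u$ an \emph{$e$-equivalence} if $\Hom(u,N)$ is bijective for all $N\in\rep(e^\perp)$. By the definition of $\rep(e^\perp)$, each presentation in $\add(e)$ is an $e$-equivalence. These maps have the two-out-of-three property. They are stable under pushouts, because $\Hom(-,N)$ turns pushouts into pullbacks.

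A \emph{reflection} of $M$ is an $e$-equivalence from $M$ to an object of $\rep(e^\perp)$. It is unique up to isomorphism, and a reflection of every module is the same thing as a left adjoint of the inclusion. Let $tX$ be the sum of the images of all maps $E\to X$, and put
\[ \overline M=\coker\rt(d_M),\qquad L(M)=\overline M/t\overline M. \]

\begin{theorem}\label{T:adjoint}
The canonical map $\pi_M:M\to L(M)$ is a reflection, so $L$ is left adjoint to the inclusion. Moreover:
\begin{enumerate}
\item the cokernel of $\pi_M$ lies in $\Gen(E)$;
\item if $\E(e,M)=0$, then $\pi_M$ is onto and its kernel lies in $\Gen(E)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Suppose first that $\E(e,X)=0$. Then $\E(e,X/tX)=0$. Since $\E(e,tX)=0$ by \eqref{eq:gen}, the map $\Hom(E,X)\to\Hom(E,X/tX)$ is onto by \eqref{eq:snake}. It is also zero, so $X/tX\in\rep(e^\perp)$. Every map from $X$ to an object of $\rep(e^\perp)$ kills $tX$. Hence $X\to X/tX$ is a reflection.

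Now let $M$ be arbitrary, and write $e':E'_-\to E'_+$ for the term in \eqref{eq:trunc} with $d=d_M$. The map $e'[-1]\to d_M$ induces a homomorphism $E'_-\to M$. By the mapping cone formula, $M\to\overline M$ is the pushout of $e'$ along this homomorphism. It is thus an $e$-equivalence with cokernel $\coker e'\in\Gen(E)$. As $\E(e,\overline M)=0$, the first paragraph applies to $\overline M$, and shows that $\pi_M$ is a reflection satisfying (1). Assertion (2) is the first paragraph for $X=M$, by uniqueness of reflections.
\end{proof}

The category $\rep(e^\perp)$ is the locus where a natural transformation between two exact functors is invertible. It is therefore closed under kernels and cokernels. On it, $\Hom(LA,-)$ is the forgetful functor. So $LA$ is a projective generator, and $\rep(e^\perp)$ is a module category to which Section \ref{S:prelim} applies.

Let $Q_1,\dots,Q_m$ be its indecomposable projectives and $S_1,\dots,S_m$ their tops. The multiplicity of $Q_j$ in $LP_i$ is $\dim\Hom(LP_i,S_j)=\dim\Hom(P_i,S_j)$, which is the $(i,j)$ entry of $\C$.

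Applied termwise, $L$ is a triangle functor $K^b(\proj A)\to K^b(\proj\rep(e^\perp))$. If $d$ has weight $\delta$, then $Ld$ has weight $\delta\C$. Right exactness and adjunction give
\begin{equation}\label{eq:adj}
\coker Ld=L(\coker d),\qquad \E(Ld,N)=\E(d,N)\quad(N\in\rep(e^\perp)).
\end{equation}
Finally, $L$ inverts $e$-equivalences. Hence
\begin{equation}\label{eq:kill}
Le\simeq0,\qquad L\,\lt(d)\simeq Ld\simeq L\,\rt(d).
\end{equation}

\section{Projecting presentations}\label{S:compare}

\subsection{Fullness}
Let $d':P'_-\to P'_+$ be a presentation, and let $\pi_\pm:P'_\pm\to LP'_\pm$ be the reflections. Form the pushout $X$ and the induced map $\phi$:
\[
\xymatrix{
P'_-\ar[r]^{d'}\ar[d]_{\pi_-} & P'_+\ar[d]^{i}\ar[dr]^{\pi_+}\\
LP'_-\ar[r]_{j} & X\ar[r]_-{\phi} & LP'_+
}
\qquad\qquad \phi i=\pi_+,\quad \phi j=Ld'.
\]

\begin{lemma}\label{L:pushout}
If $\E(e,d')=0$, then $\phi$ is onto and $\ker\phi\in\Gen(E)$.
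\end{lemma}
\begin{proof}
The map $i$ is an $e$-equivalence, being a pushout of $\pi_-$. So is $\phi i=\pi_+$. Hence $\phi$ is a reflection of $X$. The exact sequence $LP'_-\to X\to\coker d'\to0$ shows that $\E(e,X)=0$, and Theorem \ref{T:adjoint}(2) applies.
\end{proof}

\begin{proposition}\label{P:compare}
Let $d$ and $d'$ be presentations with $\E(d,e)=0$.
\begin{enumerate}
\item There is a surjection $\E(d,d')\to\E(Ld,Ld')$, which is bijective if $\E(e,d')=0$.
\item If $\E(e,d')=0$, then $L:\Hom_\K(d,d')\to\Hom_\K(Ld,Ld')$ is onto.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Put $M=\coker d'$. By \eqref{eq:adj} the target is $\E(d,LM)$, and we take the map $\E(d,\pi_M)$. Both claims follow from Theorem \ref{T:adjoint}, since $\E(d,-)$ is right exact and vanishes on $\Gen(E)$.

(2) Write $d:P_-\to P_+$. By adjunction, a chain map $Ld\to Ld'$ is a pair $g_\pm:P_\pm\to LP'_\pm$ with $g_+d=(Ld')g_-$. Lift $g_+$ along $\phi$ to $v:P_+\to X$. The difference $vd-jg_-$ takes values in $\ker\phi$, and $\E(d,\ker\phi)=0$ by Lemma \ref{L:pushout} and \eqref{eq:gen}. After subtracting from $v$ a map $P_+\to\ker\phi$, we may therefore assume that $vd=jg_-$.

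Now lift twice through the exact sequence
\[ P'_-\xrightarrow{(d',-\pi_-)}P'_+\oplus LP'_-\xrightarrow{(i,j)}X\longrightarrow0. \]
First write $v=iu_++js$, with $u_+:P_+\to P'_+$ and $s:P_+\to LP'_-$. Then $(i,j)$ kills $(u_+d,\,sd-g_-)$, so this pair equals $(d'u_-,\,-\pi_-u_-)$ for some $u_-:P_-\to P'_-$. Thus $u=(u_-,u_+)$ is a chain map $d\to d'$, and
\[ g_-=\pi_-u_-+sd,\qquad g_+=\phi v=\pi_+u_++(Ld')s. \]
Under the adjunction, $s$ is a homotopy between $g$ and $Lu$.
\end{proof}

\begin{lemma}\label{L:kernel}
A compatible presentation $d$ with $Ld\simeq0$ lies in $\add(e)$.
\end{lemma}
\begin{proof}
The module $M=\coker d$ satisfies $LM=0$, so $M\in\Gen(E)$ by Theorem \ref{T:adjoint}(2). Choose $u:e^{\oplus h}\to d$ whose components span $\Hom_\K(e,d)$. Every map $E\to M$ lifts to a map $e\to d$, so $u$ is onto on cokernels. The last differential of the cone of $u$ therefore splits, and we obtain a triangle
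\[ x\to e^{\oplus h}\xrightarrow{u}d\to x[1] \]
in which $x$ is a presentation. The choice of $u$ and the rigidity of $e$ give $\E(e,x)=0$. By Proposition \ref{P:compare}(1), $\E(d,x)\cong\E(Ld,Lx)=0$. Hence the triangle splits.
\end{proof}

\subsection{Genericity}

\begin{proposition}\label{P:generic}
If $\e(\delta,e)=0$, then $L$ sends general presentations of weight $\delta$ to general presentations of weight $\delta\C$. The same holds for pairs of such weights.
\end{proposition}
\begin{proof}
Write $\PHom(\delta)=\Hom(P_-,P_+)$ and consider
\[ \Phi:\Aut(LP_+)\times\Hom(P_-,P_+)\to\Hom(LP_-,LP_+),\qquad(g,d)\mapsto g\circ Ld. \]
Choose $d$ with $\E(d,e)=0$, and identify the target with $\Hom(P_-,LP_+)$. The image of the differential at $(1,d)$ is then
\[ \Hom(P_+,LP_+)\circ d+\pi_{P_+}\circ\Hom(P_-,P_+). \]
Its cokernel is $\E(d,\coker\pi_{P_+})$, which is zero by Theorem \ref{T:adjoint}(1) and \eqref{eq:gen}. Both varieties are smooth and irreducible, so $\Phi$ is dominant. Since $\Phi(g,d)\simeq Ld$, the claim follows from \eqref{eq:large} and Lemma \ref{L:general}(1). For pairs, use the product of the two dominant maps.
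\end{proof}

\section{The two bijections}\label{S:bij}

\subsection{Presentations}

\begin{theorem}\label{T:bijection}
The functor $L$ induces a bijection $\pres(\comp)\to\pres(e^\perp)$. It preserves direct sums and indecomposability, and $\E(d,d')\cong\E(Ld,Ld')$ for all compatible $d,d'$.
\end{theorem}
\begin{proof}
The last assertion is Proposition \ref{P:compare}(1). For the others, additivity and Krull--Schmidt reduce us to indecomposables.

Let $d,d'\in\pres(\comp)$ be indecomposable. By Proposition \ref{P:compare}(2) and Lemma \ref{L:kernel}, $\End_\K(Ld)$ is a nonzero quotient of the local ring $\End_\K(d)$. So $Ld$ is indecomposable, and an endomorphism of $d$ is invertible as soon as its image is. If $Ld\simeq Ld'$, lift an isomorphism and its inverse to maps between $d$ and $d'$. Both composites are invertible, whence $d\simeq d'$.

For $N\in\rep(e^\perp)$, let $d_N$ and $d_N^\perp$ be its minimal presentations in $\rep(A)$ and in $\rep(e^\perp)$. Since $\E(e,N)=0$, the truncation $\lt(d_N)$ is compatible. By \eqref{eq:adj} and \eqref{eq:kill}, its image has cokernel $N$, so
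\begin{equation}\label{eq:lift}
L\,\lt(d_N)\simeq d_N^\perp\oplus(\text{negative part}).
\end{equation}
Likewise $\lt(A[1])$ is compatible, with image $LA[1]$. Every indecomposable in $\pres(e^\perp)$ is thus a summand of the image of a compatible presentation. By the previous paragraph, it is the image of an indecomposable summand of that presentation.
\end{proof}

It remains to recognize this bijection as Fei's. The \emph{negative} and \emph{positive complements} $e_c^-$ and $e_c^+$ are the sums of the distinct indecomposable summands, outside $\add(e)$, of $\lt(A[1])$ and of $\rt(A)$. These two truncations are compatible, with images $LA[1]$ and $LA$. By Theorem \ref{T:bijection}, the summands of $e_c^\pm$ can be numbered so that
\begin{equation}\label{eq:compl}
Le_i^-\simeq Q_i[1],\qquad Le_i^+\simeq Q_i\qquad(1\le i\le m).
\end{equation}

The same theorem shows that $e\oplus e_c^\pm$ is rigid, and it generates $K^b(\proj A)$ by \eqref{eq:trunc}. A basic rigid presentation that generates has exactly $n$ indecomposable summands \cite[Theorem 5.4]{DF}, so $m=n-r$. Taking weights in \eqref{eq:kill} and \eqref{eq:compl} shows that $\pm\C$ consists of the complementary columns of the inverse of the weight matrix of $e\oplus e_c^\pm$. Our matrix and our numbering therefore agree with those of \cite[Section 3.1]{Fei}.

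\begin{definition}[{\cite[Sections 4 and 5]{Fei}}]\label{D:maps}
The map $\LL$ is additive and is given on indecomposables by
\[ \LL(P_j[1])=LP_j[1],\qquad \LL(e_i^-)=Q_i[1],\qquad \LL(d_M)=d^\perp_{LM}\ \text{ in all other cases}. \]
A presentation $d$ is \emph{$e$-regular} if $\LL(d)\simeq Ld$, and a weight is \emph{$e$-regular} if its general presentation is. For $N\in\rep(e^\perp)$, let $U_N$ be $\lt(d_N)$ with its summands in $\add(e\oplus e_c^-)$ removed, and set
\[ \II\Bigl(d_N^\perp\oplus\bigoplus_iQ_i[1]^{\oplus a_i}\Bigr)=U_N\oplus\bigoplus_i(e_i^-)^{\oplus a_i}. \]
\end{definition}

By \eqref{eq:adj} and \eqref{eq:compl}, $\LL$ agrees with $L$ on the $P_j[1]$ and the $e_i^-$. On any other indecomposable $d$, it is $Ld$ with the negative part removed. Thus for every $d$ there is a projective $R_d$ of $\rep(e^\perp)$ with
\begin{equation}\label{eq:R}
Ld\simeq\LL(d)\oplus R_d[1].
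\end{equation}

\begin{theorem}\label{T:normalized}\
\begin{enumerate}
\item Compatible presentations are $e$-regular. The maps $\LL$ and $\II$ are mutually inverse bijections between $\pres(\comp)$ and $\pres(e^\perp)$, and both preserve rigidity.
\item If $d$ is rigid and $\E(d,e)=0$, then $\LL(d)$ is rigid.
\item If $\e(\delta,e)=0$, then $\LL$ sends general presentations of weight $\delta$ to general presentations of some weight $\delta'$. If $\delta$ is $e$-regular, then $\delta'=\delta\C$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Let $d$ be compatible, indecomposable, and not one of the $e_i^-$. By Theorem \ref{T:bijection} and \eqref{eq:compl}, $Ld$ is zero or an indecomposable other than the $Q_i[1]$, so it has no negative part. Hence $\LL=L$ on compatible presentations. For the same reason, passing from $\lt(d_N)$ to $U_N$ removes exactly the negative part in \eqref{eq:lift}. So $L\II$ is the identity, and Theorem \ref{T:bijection} gives the rest.

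(2) By Proposition \ref{P:compare}(1), $Ld$ is rigid, and so is its summand $\LL(d)$.

(3) The module $R_d$ is determined by the multiplicities of the $P_j[1]$ and the $e_i^-$ in $d$, and of the $Q_i[1]$ in $Ld$. These finitely many numbers are constant for general $d$, by Subsection \ref{ss:general} and Proposition \ref{P:generic}. So $R_d$ has a general value $R$, which is zero if $\delta$ is $e$-regular. Put $\delta'=\delta\C+[R]$.

By \eqref{eq:R} and Proposition \ref{P:generic}, a general presentation of weight $\delta\C$ has the same properties as $\LL(d)\oplus R[1]$ for general $d$. In particular it has $R[1]$ as a summand. By Lemma \ref{L:general}(2), it also has the same properties as $w\oplus R[1]$ for general $w$ of weight $\delta'$. Cancelling $R[1]$ by Krull--Schmidt proves the claim.
\end{proof}

\subsection{Weights}

\begin{theorem}\label{T:weights}
The map $p_e:\W\to\mathbb Z^{n-r}$ is bijective, and $\e_A(\delta,\eta)=\e_{e^\perp}(p_e(\delta),p_e(\eta))$ for $\delta,\eta\in\W$. If $\delta\in\W$ has canonical decomposition $\bigoplus_i\delta_i$, then each $\delta_i$ lies in $\W$, and $p_e(\delta)$ has canonical decomposition $\bigoplus_ip_e(\delta_i)$. The inverse of $p_e$ preserves canonical decompositions as well, and indecomposable weights correspond.
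\end{theorem}
\begin{proof}
Suppose that $p_e(\delta)=p_e(\eta)$. By Proposition \ref{P:generic}, a general presentation of this weight is homotopy equivalent both to $Ld$ and to $Ld'$, where $d,d'\in\pres(\comp)$ have weights $\delta$ and $\eta$. Theorem \ref{T:bijection} gives $d\simeq d'$, so $\delta=\eta$.

Let $\bar\delta\in\mathbb Z^{n-r}$. By Theorem \ref{T:bijection} there are compatible presentations $y$ such that $Ly$ has weight $\bar\delta$. Choose one with $\dim\Hom_\K(e,y)$ minimal, and let $\delta$ be its weight. By semicontinuity and Lemma \ref{L:general}(1), a general presentation of weight $\delta$ is compatible and attains the same minimum. It has no summand $e_a$, since removing one would lower the minimum. Hence $\delta\in\W$ and $p_e(\delta)=\bar\delta$.

For general $(d,d')$ of weights $\delta,\eta\in\W$, the pair $(Ld,Ld')$ is general by Proposition \ref{P:generic}, and $\E(d,d')\cong\E(Ld,Ld')$. This is the equality of generic $\E$-invariants.

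Finally, let $\bigoplus_i\delta_i$ be the canonical decomposition of $\delta\in\W$. The set $\pres(\comp)$ is closed under summands, so $\delta_i\in\W$ by Lemma \ref{L:general}(2). A general $d$ of weight $\delta$ is a sum of indecomposables $d_i\in\pres(\comp)$ of weights $\delta_i$. Then $Ld=\bigoplus_iLd_i$ is general, and $Ld_i$ is indecomposable of weight $p_e(\delta_i)$. So $\bigoplus_ip_e(\delta_i)$ is canonical. The remaining assertions follow because $p_e$ is bijective and canonical decompositions are unique.
\end{proof}

\end{document}
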